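# The exact activation energy of Abelian quantum doubles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-temperature relaxation time of every two-dimensional Abelian quantum double with position-independent anyon masses under Davies dynamics. In large systems it equals $e^{\beta\Gamma}$ up to a factor $\beta^2$, where $\Gamma$ follows from the masses and fusion rules by linear algebra. This activation energy can lie above or below that of every fixed finite system. For arbitrary position-dependent masses, all at most $J$, we prove that the activation energy is at most $J$, which is optimal. For the entropic code of Brown, Al-Shimary and Pachos, with light and heavy masses $J_L$ and $J_H$, we show that it equals $\min(J_H,3J_L)$.

## I. Introduction

How long does a topological memory resist a thermal bath? For two-dimensional anyon models [1] the expected answer is an Arrhenius law, $t\sim e^{\beta\Gamma}$, with an activation energy $\Gamma$ that does not grow with the system [2]. It is tempting to identify $\Gamma$ with an energy barrier. In a large system, however, thermal anyons are always present, and their entropy competes with that barrier.

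Brown, Al-Shimary and Pachos tried to exploit this competition [3]. They gave the anyons of the $\mathbb Z_5$ quantum double two different masses, added a grid of defect lines, and observed super-Arrhenius growth of the coherence time over a window of temperatures. Kómár, Landon-Cardinal and Temme [4], extending a method of Temme [5], proved that such growth must stop. For a $\mathbb Z_d$ double on $N$ vertices with arbitrary masses at most $J$, they bounded the mixing time by
$$t_{\rm mix}=O\big(\beta N^2e^{\beta(4J+\Delta)}\big),\tag{1}$$
where $\Delta$ is the gap of the Hamiltonian. They left open whether entropy can still increase the constant in the exponent.

Later work mainly improved the dependence on $N$. A size-independent gap of the Davies generator, known for the toric code [6], was proved for all finite groups in Ref. [7]. Stengele et al. [8] proved a uniform modified logarithmic Sobolev inequality, and hence rapid mixing, for Abelian doubles with equal masses. The low-temperature lifetime of the toric code has also been studied in detail [9, 10]. To our knowledge, the true exponent has not been determined for models with several anyon masses.

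Here we determine it for the relaxation time, the inverse of the gap from which Eq. (1) is derived. We obtain matching upper and lower exponents for every finite Abelian group with any position-independent masses, and for the entropic code. In the full generality of Ref. [4], we lower the exponent from $4J+\Delta$ to $J$ in large systems and remove all growth of the relaxation time with $N$.

The reduction to classical chains follows Refs. [4, 5]. We then let a mobile carrier absorb the charge of the sites that it passes. This is a lamplighter walk, whose relaxation is known to be governed by hitting times [11]; effective resistances play a similar role in Ref. [12]. We also use Knabe's finite-size argument [13] and an $H_{-1}$ estimate of the kind used for hydrodynamic limits [14]. The main new ingredient is a carrier that runs the whole network of fusion reactions without loss in the exponent.

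Section II fixes the framework, Sec. III states the results, and Sec. IV discusses them. The proofs are in Sec. V and two appendices.

## II. Framework

### A. Abelian quantum doubles

Let $G$ be a finite Abelian group of order $d\ge2$. Place a qudit $\mathbb C[G]$ on each edge of the $L\times L$ torus, with $L\ge3$ and $N=L^2$. The star and plaquette operators measure an electric charge at each vertex and a magnetic charge at each plaquette. These two *kinds* of charge live on dual copies of the torus. For either kind we write $A\cong G$ for the additive group of charges and $\sigma_x\in A$ for the charge at site $x$.

The Hamiltonian is
$$H=\sum_xJ_x(\sigma_x),\qquad J_x(0)=0,\quad 0\le J_x(a)\le J,$$
summed over sites of both kinds. Every syndrome $\sigma$ with zero total charge of each kind labels a subspace of dimension $d^2$. The masses are *uniform* if, for each kind, $J_x(a)=m(a)$ is independent of $x$ and positive for $a\ne0$.

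A single-qudit Pauli operator of pure $X$ or $Z$ type transfers some $g\in A$ along an edge $e=(x,y)$:
$$\sigma\mapsto\sigma^{e,g}=\sigma+g(\delta_y-\delta_x).$$
We call this a *move*. Exchanging the contents of two neighbouring sites is a move, which we call a *swap*.

### B. Thermal noise model

As in Ref. [4], the bath couples to every nonidentity single-qudit Pauli operator $S$. Let $S(\omega)$ be the part of $S$ that raises the energy by $\omega$. The Davies generator [15] acts on observables as
$$\mathcal L(O)=\sum_{S,\omega}\gamma(\omega)\Big(S(\omega)^\dagger OS(\omega)-\tfrac12\{S(\omega)^\dagger S(\omega),O\}\Big).$$
We assume $\gamma(\omega)=e^{-\beta\omega}\gamma(-\omega)$, and $0<\gamma_-\le\gamma(\omega)\le\gamma_+$ for all transitions with $\omega\le0$. Metropolis rates have $\gamma_\pm=1$. For an Ohmic bath, $\gamma_-=1/\beta$ and $\gamma_+$ is bounded as $\beta\to\infty$.

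The generator is self-adjoint for $\langle O,O'\rangle=\operatorname{tr}(\rho_GO^\dagger O')$, where $\rho_G$ is the Gibbs state. The *relaxation time* $t_{\rm rel}$ is its inverse spectral gap on the full operator algebra, including coherences and logical operators.

## III. Activation energy

### A. Definition

Consider one kind of charge with uniform masses. A *reaction* $r$ is a process $(a,b)\to(a',b')$ with $a+b=a'+b'$, where entries may be zero. Its *level* and its *vector* are
$$E(r)=\max\{m(a)+m(b),\,m(a')+m(b')\},\qquad v(r)=\delta_{a'}+\delta_{b'}-\delta_a-\delta_b .$$
The vector lies in $\mathbb Z^{A\setminus\{0\}}$, with $\delta_0=0$. It records the change in the number of anyons of each type.

**Definition.** For $a\ne0$, let $E_a$ be the least $E$ such that $\delta_a$ lies in the real span of the vectors of reactions of level at most $E$. The *activation energy* is
$$\Gamma=\max_{a\ne0}\,\big[E_a-m(a)\big].\tag{2}$$
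For the full model we take the larger of the electric and magnetic values.

Below energy $E_a$, some weighted count of anyons involving type $a$ is conserved. That count is violated at a rate $e^{-\beta E_a}$ per site, while the density of type $a$ is $e^{-\beta m(a)}$. Equation (2) selects the slowest ratio.

We always have
$$\min_{a\ne0}m(a)\le\Gamma\le\max_am(a).\tag{3}$$
For the lower bound, reactions below twice the least mass have zero vector. For the upper bound, sum the reactions $(a,ja)\to((j+1)a,0)$ over one period in $j$. This gives a nonzero multiple of $\delta_a$, using levels at most $m(a)+\max m$.

### B. Arrhenius law for the relaxation time

**Theorem 1 (Exact activation energy).** *Fix $G$ and uniform masses. There are $c,C,\beta_0>0$ such that, for all $\beta\ge\beta_0$ and $L\ge e^{2\beta J}$,*
$$c\,\gamma_+^{-1}e^{\beta\Gamma}\le t_{\rm rel}\le C\gamma_-^{-1}\beta^2e^{\beta\Gamma}.$$

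**Theorem 2 (Arbitrary masses).** *There is a constant $C$, depending only on $d$, such that for all masses $J_x(a)\in[0,J]$, all $\beta\ge0$ and all $L\ge3$,*
$$t_{\rm rel}\le C\gamma_-^{-1}(1+\beta J)\Big(e^{\beta J}+\frac{e^{2\beta J}}N\Big).$$

When all masses equal $J$, Eq. (3) gives $\Gamma=J$. The large-system exponent in Theorem 2 is therefore optimal.

### C. Examples

**(a)** Take $\mathbb Z_5$ with $m(\pm1)=J_L\le m(\pm2)=J_H$. The sum of the charges, read as integers in $[-2,2]$, is conserved below level $J_L+J_H$. Together with Eq. (3), this gives $\Gamma=J_H$.

**(b)** Take $\mathbb Z_7$ with $m(\pm j)=m_j$, $m_1\le m_2$ and $m_3\ge2m_2$. The integer sum is first violated by $(2,2)\to(-2,-1)$, at level $2m_2$. At that level the reactions span $\delta_{\pm1}$ and $\delta_{\pm2}$, and $E_{\pm3}\le m_3$. Hence $\Gamma=2m_2-m_1$, which need not be a mass.

**(c)** Take $\mathbb Z_7$ with mass $J_L$ on $\{1,2,4\}$ and mass $J_H\ge2J_L$ on $\{3,5,6\}$. The three reactions $(a,a)\to(2a,0)$ among the light types are linearly independent, and each heavy type decays into two light ones. Hence $\Gamma=J_L$, although creating any pair from the vacuum costs $J_L+J_H$.

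### D. The effect of defect lines

Consistent defect lines can be removed by relabelling the charges region by region [4]. The masses then depend on position, so Theorem 2 covers all such models.

For the entropic code [3], horizontal and vertical lines with bounded spacing cut the torus into rectangular *regions*. Each line multiplies the $\mathbb Z_5$ charge by $2$ or its inverse. After relabelling, the regions form a checkerboard. In white regions $\pm1$ has mass $J_L>0$ and $\pm2$ has mass $J_H\ge J_L$. In black regions the masses are exchanged. Both kinds of charge have this structure.

**Theorem 3 (Entropic code).** *Let $\Gamma_*=\min(J_H,3J_L)$. If $J_H>3J_L$, assume that the line spacings are at least two. There are $c,C,\beta_0>0$, depending only on the masses and the largest spacing, such that for $\beta\ge\beta_0$ and $L\ge e^{2\beta J_H}$,*
$$c\,\gamma_+^{-1}e^{\beta\Gamma_*}\le t_{\rm rel}\le C\gamma_-^{-1}\beta\,e^{\beta\Gamma_*}.$$

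## IV. Discussion

### A. Mixing and memory times

Suppose that $\rho_0\le K\rho_G$. Cauchy–Schwarz gives $|\operatorname{tr}\rho_0O|^2\le K\langle O,O\rangle$. Applying this to evolved observables of zero mean yields
$$\|\rho_t-\rho_G\|_1\le\sqrt K\,e^{-t/t_{\rm rel}} .$$
A thermal encoding, which attaches a logical state to each Gibbs-distributed syndrome, has $K=d^2$. Its memory time is thus $O(t_{\rm rel})$ for every decoder.

For arbitrary initial states $\log K=O((1+\beta J)N)$, so $t_{\rm mix}\le C(1+\beta J)N\,t_{\rm rel}$. This improves Eq. (1) in both $N$ and $\beta$. For worst-case mixing with equal masses, Ref. [8] retains the better dependence on $N$. Our exact exponents concern $t_{\rm rel}$. We do not determine the exponent of the worst-case mixing time, or of the lifetime of an encoded ground state.

### B. Implication for entropy protection

Entropy can increase the exponent. In example (a) with $J_H>2J_L$, every fixed system has exponent at most $\max(2J_L,J_H-2J_L)$, as we show in Sec. V F. Large systems have the strictly larger exponent $J_H$, because the anyons that react must first meet. Entropy can also decrease the exponent. In example (c), it is at least $J_L+J_H$ at fixed size and only $J_L$ in large systems.

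Defect lines give no further gain in the relaxation exponent: it is $J_H$ without them and $\min(J_H,3J_L)$ with them. They may still help the memory, since the slow mode without defect lines is a charge density. But increasing $J_H$ or the grid spacing cannot raise the asymptotic exponent above $3J_L$.

For the simulated values $J_L=0.38$ and $J_H=1$, Theorem 3 gives $\Gamma_*=1$. The straight-line fit in Ref. [3] has slope $0.96$. That fit concerns a decoder-based time at moderate $\beta$, so the agreement is only suggestive.

## V. Details of the derivation

For one kind of charge, let $\mu$ be the product measure with $\mu_x(a)\propto e^{-\beta J_x(a)}$. The Gibbs law of that kind is $\mu$ conditioned on zero total charge. We write $\mu(f;\mathcal A)=\sum_{\sigma\in\mathcal A}\mu(\sigma)f(\sigma)$ and $\varepsilon=e^{-\beta J}$. Constants $c,C$ never depend on $\beta$ or $L$.

Since $\mu_x(a)\ge\varepsilon/d$, the total charge $q$ of $n$ sites satisfies
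$$|\mathbb E\chi(q)|\le(1-\varepsilon)^n,\qquad\big|\mu(q=g)-1/d\big|\le(1-\varepsilon)^n,\tag{4}$$
for every nontrivial character $\chi$ and every $g\in A$.

### A. Reduction to twisted classical chains

Let $\pi$ be the Gibbs law of the full syndrome, and let $\partial P$ be the syndrome of a Pauli operator $P$. Observables decompose orthogonally into sectors $\{Pf(\sigma)\}$, with $P$ taken modulo stabilizers and phases. The squared norm of $Pf$ is $\pi(|f|^2)$.

Put $\omega_S(\sigma)=H(\sigma+\partial S)-H(\sigma)$ and $r_S=\gamma(\omega_S)$, and define $\theta_S$ by $S^\dagger PS=\theta_SP$. Then $\mathcal L(Pf)=P\tilde f$, where
$$\tilde f(\sigma)=\sum_S\Big[\theta_Sr_S(\sigma)\mathbf 1_{\omega_S(\sigma)=\omega_S(\sigma+\partial P)}f(\sigma+\partial S)-\tfrac12\big(r_S(\sigma)+r_S(\sigma+\partial P)\big)f(\sigma)\Big].$$

In the quadratic form, pair the term $(\sigma,S)$ with $(\sigma',S^\dagger)$, where $\sigma'=\sigma+\partial S$. Both have the same weight $\pi r$ and the same indicator. If the indicator is one, the pair contributes $\pi r|f(\sigma)-\theta_Sf(\sigma')|^2$. Otherwise it contributes at least $\frac12\pi r(|f(\sigma)|^2+|f(\sigma')|^2)$. Therefore
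$$-\langle Pf,\mathcal L(Pf)\rangle\ge\frac18\sum_{\sigma,S}\pi(\sigma)r_S(\sigma)\,|f(\sigma)-\theta_Sf(\sigma+\partial S)|^2 .\tag{5}$$
If $\partial P=0$, equality holds with $\frac12$ in place of $\frac18$. The weight $\pi(\sigma)r_S(\sigma)$ lies between $\gamma_-$ and $\gamma_+$ times $\min(\pi(\sigma),\pi(\sigma'))$.

Keep only operators $S$ of pure type. For each kind, the phases define a *twist*, that is, a character $\theta_e$ of $A$ on each oriented edge. On a box or torus $\Lambda$, set
$$D_\theta(f)=\sum_{e\subset\Lambda}\sum_{g,\sigma}\min\big(\mu(\sigma),\mu(\sigma^{e,g})\big)\,|f(\sigma)-\theta_e(g)f(\sigma^{e,g})|^2 .$$
We write $D$ when $\theta=1$, and $D_B$ when only edges in $B$ are summed. Note that $D(|f|)\le D_\theta(f)$.

A twist is *frustrated* if its product around some cycle, the holonomy, is a nontrivial character. An unfrustrated twist has the form $\theta_{(x,y)}=\chi_y/\chi_x$, and multiplying $f$ by $\prod_x\chi_x(\sigma_x)$ removes it.

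Let $\Omega_Q$ be the set of configurations on $\Lambda$ with total charge $Q$. Define $T(\Lambda,\theta)$ as the least $T$ such that, for all $Q$ and all $f$ supported on $\Omega_Q$,
$$\min_\alpha\mu(|f-\alpha|^2;\Omega_Q)\le T\,D(f)\quad\text{(unfrustrated)},\qquad\mu(|f|^2)\le T\,D_\theta(f)\quad\text{(frustrated)}.$$

If $P$ is not a stabilizer, it fails to commute with some closed string, so one of its two twists is frustrated. If $P=1$, the two kinds form a product chain. Equation (5) therefore gives
$$t_{\rm rel}\le C\gamma_-^{-1}\max_{\text{kind},\,\theta}T(\text{torus},\theta).\tag{6}$$

### B. From boxes to the torus

Tile the torus by a rectangular grid of *cells*, with more than $k\ge4$ cells in each direction. Cells are single sites except in Sec. V E.

**Lemma 4.** *Suppose that $T(B,\theta)\le T$ for every box $B$ of $k\times k$ cells, and that $k\ge192\,dT$. Then $T(\text{torus},\theta)\le16\,dT$.*

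*Proof.* Let $1-h_e$ be the orthogonal projector in $L^2(\mu)$ onto the functions annihilated by $D_{\theta,e}$. On an orbit of moves along $e$, remove the phases and call the $d$ weights $p_i$. Then
$$\sum_ip_i|f_i-\bar f|^2\le\sum_{i,j}\min(p_i,p_j)|f_i-f_j|^2\le4d\sum_ip_i|f_i-\bar f|^2,$$
where $\bar f$ is the weighted mean. The first inequality follows by comparing with the entry of largest weight. So $h_B=\sum_{e\subset B}h_e$ satisfies $h_B^2\ge h_B/(4dT)$.

Let $h=\sum_eh_e$. An edge, or a pair of touching edges, lies in between $k(k-2)$ and $k^2$ boxes. Disjoint edges lie together in at most $k^2$ boxes and have $h_eh_{e'}\ge0$. Each edge touches six others, for which $-\{h_e,h_{e'}\}\le h_e+h_{e'}$. Hence
$$\frac{k(k-2)}{4dT}\,h\le\sum_Bh_B^2\le k^2h^2+12k\,h .$$
The nonzero eigenvalues of $h$ are thus at least $1/(16dT)$. On $\Omega_Q$, the kernel of $h$ is zero for a frustrated twist, and otherwise consists of the constants once the twist is removed. ∎

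### C. A mobile carrier and the proof of Theorem 2

On a torus, or a rectangle of bounded aspect ratio, with $n$ sites, effective resistances are $O(\log n)$ [16]. That is,
$$|\phi(x)-\phi(y)|^2\le C\log n\sum_{z\sim z'}|\phi(z)-\phi(z')|^2 .\tag{7}$$

**Lemma 5.** *Let $\zeta_y$ be independent random variables indexed by the sites of such a graph. For each $y$, let $F_y(\zeta)$ be a function that does not depend on $\zeta_y$. There is a constant $\alpha$ such that, for every $y$,*
$$\mathbb E|F_y-\alpha|^2\le C\log n\sum_{z\sim z'}\mathbb E|F_z-F_{z'}|^2 .$$

*Proof.* Use the orthogonal Hoeffding decomposition $F_y=\sum_UF_y^U$ over subsets $U$ of sites [17]. For nonempty $U$, the function $y\mapsto F_y^U$ vanishes on $U$, so Eq. (7) bounds $|F^U_y|^2$. For $U=\emptyset$, take $\alpha=\mathbb EF_{y_0}$ for a fixed $y_0$ and use Eq. (7) again. Sum over $U$. ∎

For frustrated twists we also use the following observation. Suppose that $\mathbb E(|F|-\alpha)^2\le X$, and that $\mathbb E(|F|^2;\mathcal A)\le X$ on an event of probability $p$. Then $p\alpha^2\le4X$, and so
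$$\mathbb E|F|^2\le10X/p.\tag{8}$$

**Proposition 6.** *Let $\Lambda$ be a square box or torus with $n\ge4$ sites and arbitrary masses. Then*
$$T(\Lambda,1)\le Ce^{\beta J}\log n,\qquad T(\Lambda,\theta)\le\frac{Ce^{\beta J}\log n}{\min(1,n\varepsilon)} .$$

*Proof.* Draw $\zeta$ from $\mu$, without any charge constraint. Let $q=Q-\sum_x\zeta_x$ be the missing charge, and put
$$F_y(\zeta)=f(\zeta+q\,\delta_y).$$
This function does not depend on $\zeta_y$, and it equals $f$ on $\Omega_Q$.

For an edge $e=(x,y)$, the configurations $\zeta+q\delta_x$ and $\zeta+q\delta_y$ differ by one move. Together they determine $\zeta$, and each has weight at least $\varepsilon\mu(\zeta)$. Hence
$$\mathbb E\,\mathcal G\le e^{\beta J}D_\theta(f),\qquad\text{where }\mathcal G=\sum_{e=(x,y)}|F_x-\theta_e(q)F_y|^2 .\tag{9}$$
For $\theta=1$, Lemma 5 now gives the first bound.

For frustrated $\theta$, there is a nontrivial holonomy $\chi$ around a plaquette, around every row, or around every column. Suppose that $\chi(q)\ne1$. Going around the plaquette gives $\min_y|F_y|^2\le C\mathcal G$. In the other two cases, go around the row or column that contributes least to $\mathcal G$. It has length $L$ and contributes at most $\mathcal G/L$, so the same bound holds.

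Equation (7), applied to $|F_y|$, then gives $|F_y|^2\le C\mathcal G\log n$ for all $y$. By Eq. (4), the event $\chi(q)\ne1$ has probability at least $\frac12[1-(1-\varepsilon)^n]\ge c\min(1,n\varepsilon)$. Apply Lemma 5 to $|F_y|$ and conclude with Eqs. (8) and (9). ∎

*Proof of Theorem 2.* Take $k=\lceil C_1e^{2\beta J}\rceil$ with $C_1$ large, so that $\log k\le C(1+\beta J)$. For $L\le k$, apply Proposition 6 to the torus. For $L>k$, apply it to boxes of side $k$ and use Lemma 4. Equation (6) finishes the proof. ∎

### D. Proof of Theorem 1

For the upper bound we replace the carrier by a block filled with a thermal gas, and we take $\beta$ large throughout. Fix one kind of charge. In this subsection, call $a\ne0$ *light* if $m(a)\le\Gamma$ and *heavy* otherwise.

#### 1. Routes

A *route* is a finite sequence of reactions. Light anyons are drawn from an unlimited stock, but a heavy anyon must be present before it can be consumed. Heavy anyons that are present during a reaction and do not take part are its *spectators*. The *cost* of a route is the maximum over its steps of
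$$E(r)+\sum_{\text{spectators }h}\big(m(h)-\Gamma\big).$$
Reversing a route preserves its cost.

**Lemma 7.** *(i) For each heavy $h$, some route of cost at most $m(h)+\Gamma$ starts with $h$ as the only heavy anyon and ends with none.*

*(ii) There is an integer $q\ge1$ with the following property. For each light $a$, some route of cost at most $m(a)+\Gamma$ starts and ends without heavy anyons and has net change $q\delta_a$.*

The proof is in Appendix A. Let $w(h)$ be the net change in light anyons along route (i). Put $w(a)=\delta_a$ for light $a$, and $w(0)=0$. A configuration then has a *label*
$$w(\sigma)=\sum_xw(\sigma_x)\in\mathcal K=(\mathbb Z_q)^{\rm light}.$$
Reactions conserve charge, so the label determines the total charge through a surjective homomorphism $\mathcal K\to A$. In particular, the light anyons generate $A$.

#### 2. Reservoirs

A *block* is an $\ell\times\ell$ square, with $\ell$ even and $e^{\beta\Gamma}\le n=\ell^2\le4e^{\beta\Gamma}$. Put $n_a=n\mu(a)$. For light $a$ we have $n_a\ge1/d$, and we set $s_a=\lceil\sqrt{n_a}\rceil$.

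Let $u$ be a random vector of light counts with independent entries. The entry $u_a$ is uniform on the first $s_a$ multiples of $q$ above $n_a+C_0$. The constant $C_0$ is large enough that none of the finitely many routes below exhausts the stock.

Represent $\kappa\in\mathcal K$ by a vector $\hat\kappa$ with entries in $\{0,\dots,q-1\}$. Let $\nu_\kappa$ be the law of a uniformly arranged block with counts $u+\hat\kappa$. Let $\nu_\kappa^a$ be the same law with one extra anyon $a$. For large $\beta$, at least half of the sites are empty.

Write $p(M)$ for the $\mu$-probability of counts $M$ on $n$ or $n-2$ sites. If $M$ is within bounded distance of a possible value of $u$, then
$$p(M)\ge c\prod_{a\text{ light}}s_a^{-1}\prod_{h\text{ heavy}}e^{-\beta(m(h)-\Gamma)M_h}.\tag{10}$$
To see this, write the multinomial law as independent Poisson variables conditioned on their sum. The light counts and the number of empty sites are within $O(1)$ standard deviations of their means, so Stirling's formula applies. The heavy counts are bounded and have means of order $e^{-\beta(m(h)-\Gamma)}$. Equation (10) implies $\nu_\kappa\le C\mu$.

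Let $\Phi(M)$ be the average of $f$ over arrangements with counts $M$. Let $D(f;M)$ be the part of $D(f)$ in which $\sigma$ has those counts.

**Lemma 8.** *Let $r$ be the reaction $(a,b)\to(a',b')$, and let $M$ be counts on $n-2$ sites. Put $M_1=M+\delta_a+\delta_b$ and $M_2=M+\delta_{a'}+\delta_{b'}$. Then, on a block,*
$$|\Phi(M_1)-\Phi(M_2)|^2\le\frac{Ce^{\beta E(r)}\log n}{n\,p(M)}\big[D(f;M_1)+D(f;M_2)\big].$$

The proof is in Appendix B.

For any $a\ne0$, Lemma 7 gives a route from $u+\hat\kappa+\delta_a$ to $u+\widehat{\kappa+w(a)}$ with bounded length and cost at most $m(a)+\Gamma$. For light $a$, use route (ii) in reverse at most once. For heavy $a$, use route (i), and then routes (ii) or their reverses. The route does not depend on $u$.

Apply Lemma 8 and Eq. (10) to each step, and average over $u$. The probability $\prod_as_a^{-1}$ of each $u$ cancels the light factor in Eq. (10). Different values of $u$ give different counts at each step. The heavy factor is exactly the spectator term in the cost. We obtain
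$$n_a\,\big|\nu^a_\kappa(f)-\nu_{\kappa+w(a)}(f)\big|^2\le C\beta e^{\beta\Gamma}D_{\rm block}(f).\tag{11}$$

#### 3. Moving the reservoir

Let $\Lambda$ be a box whose side $k$ is a multiple of $\ell$ between $e^{2\beta J}/4$ and $e^{2\beta J}/2$. Tile it by blocks $y$. Given $f$ on $\Omega_Q$, fix a label $\kappa_0$ of charge $Q$. For $\zeta$ drawn from $\mu$, define
$$F_y(\zeta)=\int f(\zeta_{\Lambda\setminus y},\xi)\,\nu_\kappa(d\xi),\qquad\kappa=\kappa_0-w(\zeta_{\Lambda\setminus y}).$$
We claim that neighbouring blocks satisfy
$$\mathbb E|F_y-F_{y'}|^2\le C\beta e^{\beta\Gamma}D_{y\cup y'}(f).\tag{12}$$

Condition on $\zeta$ outside $y\cup y'$. Then $F_y$ and $F_{y'}$ are independent, so the left side equals
$$\operatorname{Var}F_y+\operatorname{Var}F_{y'}+|\mathbb EF_y-\mathbb EF_{y'}|^2 .$$
Let $\tau_{xz}$ exchange sites $x$ and $z$, and let $\Phi$ now average over arrangements in $y\cup y'$. We use the standard estimates [18]
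$$\mu(|f-\Phi|^2)\le\frac Cn\sum_{x,z\in y\cup y'}\mu(|f-f\circ\tau_{xz}|^2)\le C'nD_{y\cup y'}(f).\tag{13}$$
The first is the spectral gap of random transpositions. For the second, write $\tau_{xz}$ as $O(\ell)$ swaps along a path, with each edge used by $O(\ell^3)$ pairs.

The two means integrate $f$ against measures that are bounded by $C\mu$ and are mapped to each other by exchanging the blocks. These measures give the same law to the total counts, so $\Phi$ cancels in their difference. Equation (13) then bounds $|\mathbb EF_y-\mathbb EF_{y'}|^2$ by $CnD_{y\cup y'}(f)$.

For the variance, let $\zeta^{x,a}$ be $\zeta$ with its entry at $x$ set to $a$. The Efron–Stein inequality [17] gives
$$\operatorname{Var}F_y\le\sum_{x\in y'}\sum_{a\ne0}\mu(a)\,\mathbb E|F_y(\zeta^{x,a})-F_y(\zeta^{x,0})|^2 .$$
If the reservoir in the first term has label $\kappa$, the one in the second has label $\kappa+w(a)$. We pass from one to the other in two steps.

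First, exchange the anyon at $x$ with a uniformly chosen empty site of $y$. This empties $x$ and turns $\nu_\kappa$ into $\nu_\kappa^a$. Since $\nu_\kappa\le C\mu$ and at least $n/2$ sites are empty, Jensen's inequality bounds the total contribution by a constant times the middle expression in Eq. (13).

Second, replace $\nu_\kappa^a$ by $\nu_{\kappa+w(a)}$. The weights $\mu(a)$ of the $n$ sites $x$ add up to $n_a$, and the law of $\zeta^{x,0}$ is at most $d\mu$. Equation (11) therefore bounds this contribution by $C\beta e^{\beta\Gamma}D_y(f)$. This proves Eq. (12).

Lemma 5, applied to the grid of blocks, now gives $\mathbb E|F_y-\alpha|^2\le C\beta^2e^{\beta\Gamma}D(f)$ for every $y$.

It remains to compare $f$ with $F_y$. Given the configuration outside $y$, the function $F_y$ averages $f$ against a measure with bounded density relative to $\mu$ conditioned on the charge of $y$. Proposition 6 on that block yields
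$$\mu(|f-F_y|^2;\Omega_Q)\le C\beta e^{\beta J}D_y(f).$$
There are more than $e^{\beta J}$ blocks, so one of them has $e^{\beta J}D_y(f)\le D(f)$. Choosing that block proves
$$T(\Lambda,1)\le C\beta^2e^{\beta\Gamma}.\tag{14}$$

#### 4. Frustrated twists

On a box, a frustrated twist has a nontrivial holonomy $\chi$ around some plaquette. Since light anyons generate $A$, we can choose a light $a$ with $\chi(a)\ne1$. For each horizontal edge $e$, put
$$\phi(e)=\mu\big(|f|^2;\ \sigma|_e=(a,0)\big)^{1/2}.$$

The events for neighbouring edges are related by two swaps, which preserve $\mu$. Hence $\sum_{e\sim e'}|\phi(e)-\phi(e')|^2\le CD_\theta(f)$.

On the bottom edge of the chosen plaquette, perform four swaps that take $a$ around the plaquette, and two more that return the empty site to its place. This restores the configuration and has phase $\chi(a)^{\pm1}$. On that edge, therefore, $\phi^2\le CD_\theta(f)$. By Eq. (7), $\phi(e)^2\le C\beta D_\theta(f)$ for every $e$.

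Tile $\Lambda$ by horizontal dominoes, and let $W$ be the fraction showing $(a,0)$. Then $\mu(W|f|^2)\le C\beta D_\theta(f)$ and $\mathbb EW\ge ce^{-\beta\Gamma}$. By Chebyshev's inequality and Eq. (4), the event $\{W\ge\mathbb EW/2\}\cap\Omega_Q$ has probability at least $1/(4d)$. Apply Eq. (14) to $|f|$, and then Eq. (8) on $\Omega_Q$. This gives $T(\Lambda,\theta)\le C\beta^2e^{\beta\Gamma}$.

Since $\beta^2e^{\beta\Gamma}\ll k$, Lemma 4 and Eq. (6) prove the upper bound in Theorem 1.

#### 5. The slow observable

Let $f$ depend on one kind of charge. Use the equality case of Eq. (5) and sum over the other kind. Since $\mu(\Omega_0)\ge1/(2d)$, the Dirichlet form is at most $C\gamma_+D(f)$. If $f$ depends on at most half of the sites, Eq. (4) also shows that its Gibbs variance is at least half its $\mu$-variance. For such $f$,
$$t_{\rm rel}\ge c\,\gamma_+^{-1}\operatorname{Var}_\mu(f)/D(f).\tag{15}$$

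Choose $a$ attaining the maximum in Eq. (2). There is a function $\psi:A\to\mathbb R$, with $\psi(0)=0$ and $\psi(a)\ne0$, that is orthogonal to every reaction vector of level below $E_a$. Let $f=\sum_x\psi(\sigma_x)$, summed over $\lfloor L/2\rfloor$ consecutive columns.

Moves inside this strip change $f$ only at level $E_a$ or above, and only $2L$ edges leave the strip. Thus
$$D(f)\le C(Ne^{-\beta E_a}+L),\qquad\operatorname{Var}_\mu f\ge cNe^{-\beta m(a)} .$$
Since $L\ge e^{2\beta J}\ge e^{\beta E_a}$, Eq. (15) gives the lower bound. ∎

### E. Proof of Theorem 3

Here *light* means having mass $J_L$ by the checkerboard rule, and *heavy* means the opposite. Anyons swap freely within a region. On an edge between two regions, the only nontrivial moves involving no heavy anyon are the *splitting* $(s,0)\to(-s,2s)$ and its inverse, where $s$ is light on the first side. Any two light anyons on opposite sides of a line arise from exactly one splitting. We call the region that held $s$ their *parent*.

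#### 1. Lower bound

Let $q_R$ be the total charge of region $R$. For a union $U$ of regions, define a corrected charge $\tilde Q_U$, starting from $\sum_{R\subset U}q_R$. For each adjacent pair $R\subset U$, $R'\not\subset U$ in which $q_R$ and $q_{R'}$ are both light, add $q_{R'}$ if their parent is $R$, and subtract $q_R$ otherwise.

A move inside one region leaves $\tilde Q_U$ unchanged. Consider a move between two regions. Suppose that the energy in these regions and their neighbours is below $\Gamma_*$, both before and after the move. Then there is no heavy anyon and there are at most two light ones. So the move is an isolated splitting or its inverse, and $\tilde Q_U$ is unchanged by construction.

Take $j_0=\lceil e^{\beta J_L/2}\rceil$, and let $U_j$ be concentric squares of $2j\times2j$ regions. Put
$$f=\frac1{j_0}\sum_{j=j_0+1}^{2j_0}e^{2\pi i\tilde Q_{U_j}/5}.$$
Only $O(j_0^2)$ edges affect $f$. A move changes $O(1)$ terms, and does so only when the nearby energy is at least $\Gamma_*$. Hence $D(f)\le Ce^{-\beta\Gamma_*}$.

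With probability bounded below, $U_{2j_0+1}$ is empty, and then $f=1$. With probability bounded below, its only anyon is a light charge $1$ inside $U_{j_0}$, and then $f=e^{2\pi i/5}$. So $\operatorname{Var}_\mu f\ge c$, and Eq. (15) applies.

#### 2. Upper bound

For $J_H\le3J_L$, use Theorem 2. Now let $J_H>3J_L$. A light anyon can make a *double step* through three successive regions at energy $3J_L$:
$$s|0|0\ \to\ -s|2s|0\ \to\ -s|{-2s}|{-s}\ \to\ 0|2s|{-s}\ \to\ 0|0|s .$$

Consider a rectangle of at least $2\times2$ regions. We claim that any configuration in it can be reduced to the vacuum, or to one light anyon at any prescribed site where its charge is light, without exceeding the initial energy by more than $2J_L$.

1. A heavy anyon can fuse with an occupied neighbour, cross a line to an empty site, or decay into two light anyons. None of these raises the energy. Each reduces the number of heavy anyons, or keeps it fixed and reduces the total number. So all heavy anyons can be removed.
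2. Two light anyons in adjacent regions merge by an inverse splitting, and opposite charges in one region annihilate. If a region holds two charges $s$ and its neighbours are empty, split one and annihilate the resulting $-s$ with the other.
3. Otherwise, move one anyon by double steps until step 2 applies. There is room in the target region because the spacings are at least two. A last remaining anyon is positioned by double steps and swaps.

Take cells of $2\times2$ regions and a box of $k\times k$ cells, with $k$ of order $e^{2\beta J_H}$ and small enough for Lemma 4. Define $F_y(\zeta)$ by replacing the contents of cell $y$ with the missing charge, held by one light anyon at a fixed site.

For neighbouring cells, the claim joins the arguments of $F_y$ and $F_{y'}$ by a path of bounded length inside $y\cup y'$. Its energy is at most $H(\zeta)+3J_L$. Each move is used by boundedly many paths, so
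$$\mathbb E|F_y-F_{y'}|^2\le Ce^{3\beta J_L}D_{y\cup y'}(f).$$
Likewise, $\mu(|f-F_y|^2;\Omega_Q)\le Ce^{2\beta J_L}D_y(f)$. Lemma 5 gives $T(\Lambda,1)\le C\beta e^{3\beta J_L}$.

For a frustrated twist, choose a plaquette with nontrivial holonomy and a cell $y$ containing one of its corners. With probability bounded below, $\zeta$ vanishes on all cells meeting the plaquette and the missing charge is light at that corner. From such a state we can send a nonzero charge around the plaquette at energy at most $H(\zeta)+3J_L$:

- If the plaquette lies in one region, use swaps.
- If it meets two regions, split on one crossing edge and merge on the other.
- If it meets four regions, make two double steps.

In $\mathbb Z_5$ the resulting phase is nontrivial. So $\mathbb E(|F_y|^2;\text{this event})\le Ce^{3\beta J_L}D_\theta(f)$. The preceding estimates for $|f|$, together with Eq. (8), give $T(\Lambda,\theta)\le C\beta e^{3\beta J_L}$. Lemma 4 and Eq. (6) complete the proof. ∎

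### F. Systems of fixed size

We verify the claims of Sec. IV B, giving both kinds of charge the same masses. Constants may now depend on $L$.

In example (a) with $J_H>2J_L$, remove heavy anyons as in step 1 above and annihilate opposite charges. If anything remains, it consists of at least five equal charges, say $+1$. The sequence $1+1\to2$, $2+1\to-2$, $-2\to(-1)+(-1)$, followed by annihilations, removes five of them. Thus every syndrome reaches the vacuum while rising by at most $J_H-2J_L$.

From the vacuum, a light anyon can be carried around any cycle at energy $2J_L$. Telescoping along these finitely many paths gives $T(\text{torus},\theta)\le Ce^{\beta\max(2J_L,J_H-2J_L)}$, and Eq. (6) applies.

In example (c), use a nontrivial logical operator times the ground-space projector in the equality case of Eq. (5). Its variance is of order one, and its Dirichlet form is at most $C\gamma_+e^{-\beta(J_L+J_H)}$.

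## VI. Conclusions

The activation energy of a large Abelian quantum double with uniform masses is set by the slowest approximate conservation law of its fusion reactions, through Eq. (2). Entropy can shift this exponent in either direction. It cannot push it above the largest mass, even with position-dependent masses or consistent defect lines.

Exact exponents remain open for general periodic masses, for twist defects, and for non-Abelian models with several masses. It would also be interesting to know whether Eq. (2) governs the coefficient of $\log N$ in the worst-case mixing time.

## Appendix A: Construction of the routes

We prove both parts of Lemma 7 by induction on the mass.

**(i)** Put $E=m(h)+\Gamma<2m(h)$, and call a type *large* if its mass is at least $m(h)$. Each side of a reaction of level at most $E$ contains at most one large anyon, whose partner is then light or absent. These reactions define a graph on the large types and one extra vertex $\emptyset$, which stands for no large anyon.

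Suppose that $h$ is not connected to $\emptyset$. The indicator of its component is then orthogonal to all these reaction vectors but not to $\delta_h$. This contradicts $E_h\le E$.

Follow a path from $h$ until it first reaches $\emptyset$. There are no spectators along this path. The last reaction leaves at most two anyons, each of mass below $m(h)$ and with total mass at most $E$. Remove those that are heavy by induction. If both are heavy, say $b$ and $b'$, removing $b$ in the presence of $b'$ costs at most
$$m(b)+\Gamma+m(b')-\Gamma\le E .$$
Removing a lone heavy anyon $b$ costs at most $m(b)+\Gamma<E$.

**(ii)** Put $E=m(a)+\Gamma\le2\Gamma$. Reaction vectors are integral, reactions are reversible, and $E_a\le E$. So some positive multiple $j\delta_a$ is a sum, with repetitions, of reaction vectors of level at most $E$.

Each side of these reactions contains at most one heavy anyon. View them as arrows on the heavy types and $\emptyset$. The net heavy change vanishes, so in-degrees equal out-degrees. The component of $\emptyset$ therefore has an Euler circuit, which is a route of cost at most $E$.

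Every other arrow has a heavy anyon on both sides, so its partners have mass below $E-\Gamma=m(a)$. The total vector $v$ of these arrows is thus supported on types strictly lighter than $a$. By induction, a positive multiple $j'v$ is produced by a route of cost at most $E$. Adding $j'$ copies of the Euler circuit produces $jj'\delta_a$. Finally, let $q$ be a common multiple of the integers obtained for the different light types. ∎

## Appendix B: The cost of one reaction

We prove Lemma 8. Tile the block by dominoes, and write $x'$ for the partner of $x$. Let $\Phi^{ab}$ be the average of $f$ when $(a,b)$ is placed on $(x,x')$ for a uniform $x$, and the counts $M$ are arranged uniformly elsewhere. Define $\Phi^{a'b'}$ similarly. Performing the reaction on the domino and using Jensen's inequality gives
$$|\Phi^{ab}-\Phi^{a'b'}|^2\le\frac{Ce^{\beta E(r)}}{n\,p(M)}D(f;M_1).$$
Since $\mu(a)\mu(b)\ge d^{-2}e^{-\beta E(r)}$, it suffices to prove
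$$|\Phi^{ab}-\Phi(M_1)|^2\le\frac{C\log n}{n\,\mu(a)\mu(b)\,p(M)}D(f;M_1),\tag{16}$$
and to apply the same bound to $(a',b')$.

Let $\mathbb E$ average over arrangements with counts $M_1$. Put $p_2=\mathbb P(\sigma_x=a,\sigma_y=b)$ for $x\ne y$, so that $p_2\,p(M_1)=\mu(a)\mu(b)\,p(M)$. For a real function $\psi$ on ordered pairs of distinct sites, define
$$U_\psi=\sum_{x\ne y}\psi(x,y)\,\mathbf 1_{\sigma_x=a,\,\sigma_y=b}.$$

Call $\psi$ *centred* if all its row and column sums vanish. For centred $\psi$,
$$\mathbb EU_\psi^2\le Cp_2\|\psi\|^2,\tag{17}$$
where the norm is the unnormalized $\ell^2$ norm. To see this, expand the square and group the terms by which of the four sites coincide. Within each group the probability is constant and at most $p_2$. By centring, the sum of $\psi\psi$ over a group is a bounded combination of $\sum\psi(x,y)^2$ and $\sum\psi(x,y)\psi(y,x)$.

The function $\varphi(x,y)=\mathbf 1_{y=x'}-\frac1{n-1}$ is centred, and
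$$\Phi^{ab}-\Phi(M_1)=\frac{\mathbb E(fU_\varphi)}{np_2}.$$
Let $\mathcal S=\sum_e(1-\tau_e)$, where $\tau_e$ is the swap on edge $e$. It acts both on functions of arrangements and on functions of pairs, with $\mathcal SU_\psi=U_{\mathcal S\psi}$. It preserves centred functions and is positive definite on them. Hence $U_\varphi=\mathcal S^{1/2}U_{\mathcal S^{-1/2}\varphi}$. Cauchy–Schwarz and Eq. (17) give
$$|\mathbb E(fU_\varphi)|^2\le Cp_2\,\langle\varphi,\mathcal S^{-1}\varphi\rangle\,\mathbb E(\bar f\,\mathcal Sf).\tag{18}$$

For any function $g$ of pairs,
$$\langle\varphi,g\rangle=\sum_x\Big[g(x,x')-\frac1{n-1}\sum_{y\ne x}g(x,y)\Big].$$
Equation (7) remains valid on the block with $x$ deleted, because the neighbours of $x$ are joined by detours of bounded length. Apply it to each $g(x,\cdot)$, and use Cauchy–Schwarz in $x$. This gives $|\langle\varphi,g\rangle|^2\le Cn\log n\,\langle g,\mathcal Sg\rangle$, and therefore $\langle\varphi,\mathcal S^{-1}\varphi\rangle\le Cn\log n$.

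Finally, swaps are moves that preserve $\mu$, so $\mathbb E(\bar f\,\mathcal Sf)\le D(f;M_1)/p(M_1)$. Substituting these two bounds into Eq. (18) proves Eq. (16). ∎

## References

[1] A. Yu. Kitaev, Ann. Phys. **303**, 2 (2003).

[2] B. J. Brown, D. Loss, J. K. Pachos, C. N. Self and J. R. Wootton, *Quantum memories at finite temperature*, arXiv:1411.6643.

[3] B. J. Brown, A. Al-Shimary and J. K. Pachos, *Entropic barriers for two-dimensional quantum memories*, arXiv:1307.6222.

[4] A. Kómár, O. Landon-Cardinal and K. Temme, *Self correction requires energy barrier for Abelian quantum doubles*, arXiv:1601.01324.

[5] K. Temme, *Thermalization time bounds for Pauli stabilizer Hamiltonians*, arXiv:1412.2858.

[6] R. Alicki, M. Fannes and M. Horodecki, J. Phys. A **42**, 065303 (2009).

[7] A. Lucia, D. Pérez-García and A. Pérez-Hernández, *Thermalization in Kitaev's quantum double models via tensor network techniques*, arXiv:2107.01628.

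[8] S. Stengele, Á. Capel, L. Gao, A. Lucia, D. Pérez-García, A. Pérez-Hernández, C. Rouzé and S. Warzel, *Modified logarithmic Sobolev inequalities for Abelian quantum double models*, arXiv:2605.19640.

[9] C. D. Freeman, C. M. Herdman, D. J. Gorman and K. B. Whaley, arXiv:1405.2315.

[10] *Uniform exponential loss of logical information in the two-dimensional toric code under thermal noise*, arXiv:2612.48554; *Optimal size and lifetime of the two-dimensional toric code at low temperature*, arXiv:2612.50631.

[11] Y. Peres and D. Revelle, arXiv:math/0404190; J. Komjáthy and Y. Peres, arXiv:1208.5930.

[12] I. Hartarsky, F. Martinelli and C. Toninelli, *Coalescing and branching simple symmetric exclusion process*, arXiv:2006.01426.

[13] S. Knabe, J. Stat. Phys. **52**, 627 (1988).

[14] C. Kipnis and C. Landim, *Scaling Limits of Interacting Particle Systems* (Springer, 1999).

[15] E. B. Davies, Commun. Math. Phys. **39**, 91 (1974).

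[16] D. A. Levin and Y. Peres, *Markov Chains and Mixing Times*, 2nd ed. (AMS, 2017).

[17] B. Efron and C. Stein, Ann. Statist. **9**, 586 (1981).

[18] P. Diaconis and M. Shahshahani, Z. Wahrsch. Verw. Gebiete **57**, 159 (1981); P. Diaconis and L. Saloff-Coste, Ann. Probab. **21**, 2131 (1993).
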